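\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\En}{L^\infty_TL^2_x}
\allowdisplaybreaks

\title[The gDNLS with a non-Lipschitz coefficient]{Global well-posedness for the generalized derivative nonlinear Schr\"odinger equation with a non-Lipschitz coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized derivative nonlinear Schr\"odinger equation
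$$iu_t+u_{xx}=i|u|^{2\sigma}u_x$$
on the line. For $\sigma<\frac12$ the coefficient $|u|^{2\sigma}$ is not Lipschitz, and to our knowledge no well-posedness result was available in any space $H^s$, even locally in time. We prove global well-posedness in $H^2$, and in a range of lower Sobolev spaces, for all $\sigma\in(\frac13,1)$ and data of any size. Uniqueness holds among all weak solutions of finite energy. For the same powers, every weak solution of finite energy is continuous in $H^1$ and conserves its energy, and the problem is globally well-posed at a dense $G_\delta$ set of data in the energy space.

These results come from an estimate on the flow of energy between dyadic frequencies, valid for arbitrary weak solutions of finite energy. The exponent $\frac13$ is the exact threshold for this estimate. When $\sigma<\frac13$, a fixed amount of energy can move to a higher dyadic frequency in an arbitrarily short time.
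\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the Cauchy problem for the \emph{generalized derivative nonlinear Schr\"odinger equation}
\begin{equation}\label{gDNLS}\tag{gDNLS}
\begin{cases}
i\partial_tu+\partial_x^2u=i|u|^{2\sigma}\partial_xu,\\
u(0)=u_0,
\end{cases}
\end{equation}
for a complex valued function on $\R\times\R$. When $\sigma=1$ this is a form of the completely integrable derivative NLS of plasma physics. Interest in other powers grew out of the work of Liu, Simpson and Sulem \cite{LSS}. They found that the exponentially decaying solitons are orbitally stable for all $0<\sigma<1$, under the assumption that there is a suitable flow in $H^1$.

The equation is invariant under $u\mapsto\lambda^{\frac1{2\sigma}}u(\lambda^2t,\lambda x)$ and under $u\mapsto\overline u(-t,-x)$. It formally conserves the mass, momentum and energy
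\begin{gather*}
\mathcal M(u)=\frac12\int|u|^2\,dx,\qquad \mathcal P(u)=\frac12\RE\int i\overline uu_x\,dx,\\
E(u)=\frac12\int|u_x|^2\,dx+\frac1{2(\sigma+1)}\RE\int i|u|^{2\sigma}\overline uu_x\,dx .
\end{gather*}
For $\sigma<1$ the mass and the energy control the $H^1$ norm, because
\begin{equation}\label{coercive}
\int|u|^{2\sigma+1}|u_x|\,dx\le\|u\|_{L^2}^{1+\sigma}\|u_x\|_{L^2}^{1+\sigma}.
\end{equation}
Hayashi and Ozawa \cite{HO} used this control to construct global weak solutions for $0<\sigma<1$. They left open whether these solutions are unique, continuous in $H^1$, or of constant energy. Pineau and Taylor \cite{PT} then proved global well-posedness in $H^1$ for $\frac{\sqrt3}2<\sigma<1$.

We are mainly concerned with $\sigma<\frac12$, where two new obstructions appear. The first is that $z\mapsto|z|^{2\sigma}$ is no longer Lipschitz. The equation for the difference of two solutions contains a potential of size $|u|^{2\sigma-1}|u_x|$, which is unbounded near a simple zero of $u$, however smooth $u$ may be. The second is that the energy becomes too weak for perturbation theory. A wave packet of unit width, frequency $N$ and amplitude $N^{-s}$ has its phase turned by the nonlinearity at the rate $N^{1-2\sigma s}$. For $s=1$ and $\sigma<\frac12$ this rate is unbounded. Hence one should not expect to obtain global solutions by iterating a perturbative local theory in $H^1$.

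We show that the energy still controls the \emph{sizes} of the dyadic pieces of a solution, as long as $\sigma>\frac13$. This is enough to propagate regularity for all time. The additional regularity then makes the singular potential harmless.

\subsection{Results}
A \emph{finite energy solution} on an interval $J$ is a distributional solution which belongs to $L^\infty(J';H^1)$ for each compact interval $J'\subseteq J$. Such a solution is locally Lipschitz in time with values in $H^{-1}$. It is therefore continuous in $L^2$ and weakly continuous in $H^1$. No energy inequality and no auxiliary space-time bound is assumed. Set
$$s_\sigma=\max\Big\{1,\frac1{2\sigma}\Big\}+\frac16,$$
so that $s_\sigma<\frac53$ when $\sigma>\frac13$. Our main theorem is the following.

\begin{theorem}[Global well-posedness]\label{main}
Let $\frac13<\sigma<1$ and $s_\sigma<s\le2$. For every $u_0\in H^s(\R)$, \eqref{gDNLS} has a solution $u\in C(\R;H^s)$, and $u$ is the only finite energy solution with this data on any interval containing $0$. For each $T>0$ the map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$. Moreover, every finite energy solution $\tilde u$ on $[-T,T]$ satisfies
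\begin{equation}\label{lip}
\sup_{|t|\le T}\|u(t)-\tilde u(t)\|_{L^2}\le C\|u_0-\tilde u(0)\|_{L^2},
\end{equation}
where $C$ depends only on $\sigma$, $s$, $T$ and on bounds for $\|u_0\|_{H^s}$ and $\|\tilde u(0)\|_{H^1}$.
\end{theorem}

In the energy space we obtain the following.

\begin{theorem}[Energy space]\label{energy}
Let $\frac13<\sigma<1$.
\begin{enumerate}
\item[a)] Every finite energy solution extends to a global one. Every global finite energy solution lies in $C(\R;H^1)$ and conserves mass, momentum and energy. If its data is in $H^s$ with $1\le s\le2$, then it lies in $C(\R;H^s)$ and its $H^s$ norm grows at most polynomially.
\item[b)] The set $\mathcal G$ of data which have exactly one global finite energy solution is a dense $G_\delta$ subset of $H^1(\R)$. If $u$ is the solution with data $u_0\in\mathcal G$, and $u^n$ are any global finite energy solutions with $u^n(0)\to u_0$ in $H^1$, then $u^n\to u$ in $C([-T,T];H^1)$ for all $T>0$.
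\end{enumerate}
\end{theorem}

The last result identifies the role of the exponent $\frac13$. Here $P_N$ is the Littlewood-Paley projection to frequencies of size $N$.

\begin{theorem}[The threshold]\label{threshold}\leavevmode
\begin{enumerate}
\item[a)] Let $\frac13<\sigma<1$. There is $\gamma>0$ such that every finite energy solution on $[0,1]$ satisfies
$$N^2\Big|\|P_Nu(t)\|_{L^2}^2-\|P_Nu(0)\|_{L^2}^2\Big|\le CN^{-\gamma},\qquad 0\le t\le1,$$
with $C$ depending only on $\sigma$ and a bound for $\|u(0)\|_{H^1}$.
\item[b)] Let $0<\sigma\le\frac13$. There are $c,C>0$ and, for each large dyadic $N$, a global finite energy solution $u$ such that $\sup_t\|u(t)\|_{H^1}\le C$, $P_Mu(0)=0$ for all $M\ge N$, and
$$N^2\|P_Nu(t_N)\|_{L^2}^2\ge c\quad\text{at a time}\quad 0<t_N\le(N/5)^{-\frac{1-3\sigma}{1-\sigma}}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
For $\sigma>\frac13$, Theorem~\ref{energy}\,a) answers the questions of continuity and energy conservation from \cite{HO}. It also supplies the continuous, conservative $H^1$ solutions which the stability theory of \cite{LSS} takes as given.
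\end{remark}

\begin{remark}
We do not prove that $\mathcal G=H^1$, and we do not claim that $s_\sigma$ is optimal. Theorem~\ref{threshold}\,b) shows that our basic estimate is false for $\sigma\le\frac13$. It does not show ill-posedness in $H^2$, and we leave that question open.
\end{remark}

\subsection{History on well-posedness}
For $\sigma=1$, local well-posedness in $H^{\frac12}$ is due to Takaoka \cite{Tak}. Global well-posedness for large data was proved with integrable methods, by Bahouri and Perelman \cite{BP} in $H^{\frac12}$ and by Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV} in $L^2$. For $\sigma>1$ there are local results by Hao \cite{Hao}, Santos \cite{San} and Hayashi and Ozawa \cite{HO}. On the torus, Ambrose and Simpson \cite{AS} developed a local $H^2$ theory for $\sigma\ge1$. Hayashi, Ozawa and Visciglia \cite{HOV} used a modified energy to control the $H^2$ norm in terms of the $H^1$ norm when $\sigma>1$.

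For $\frac12\le\sigma<1$, local well-posedness in $H^2$ and uniqueness in $L^\infty_tH^{3/2}_x$ were proved in \cite{HO}, after a result in weighted spaces in \cite{San}. The work closest to ours is \cite{PT}. It gives local well-posedness in $H^s$ for $\frac12<\sigma<1$ and $2-\sigma<s<4\sigma$, and global well-posedness for $\frac{\sqrt3}2<\sigma<1$ and $1\le s<4\sigma$. The proofs there use partial gauge transformations together with Strichartz and maximal function estimates. We do not use these tools, and our theorems do not contain those of \cite{PT}.

For $\sigma<\frac12$, Linares, Ponce and Santos \cite{LPS1,LPS2} constructed unique local solutions for regular, weighted data with a lower bound $|u_0(x)|\gtrsim\langle x\rangle^{-m}$. This condition keeps the solution away from the singularity of the nonlinearity for a short time. Apart from these works and the weak solutions of \cite{HO}, we know of no Cauchy theory in this range.

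\subsection{Outline of the proofs}
Think of $\alpha=2\sigma<1$, and write $u_N=P_Nu$. The mass of $u_N$ changes because the transport speed $|u|^\alpha$ varies at the scale $N^{-1}$. If $U$ is the low frequency part of $u$, H\"older continuity bounds the variation of $|U|^\alpha$ at this scale by roughly $N^{-\alpha}|U_x|^\alpha$. This leads to the integral
$$N^{1-\alpha}\iint|U_x|^\alpha|u_N|^2\,dx\,dt .$$
The waves $U$ and $u_N$ have different velocities, so one expects a gain of $N^{-1/2}$ in $\|U_xu_N\|_{L^2_{t,x}}$. A fraction $\alpha$ of this gain is available in the integral above, which leaves the factor $N^{1-\frac{3\alpha}2}$. This is a negative power exactly when $\sigma>\frac13$.

Waves of nearly equal frequency have no such gain. However, the speed is real, so in the mass identity these waves occur only through expressions like $\partial_x|u_N|^2$, which vanish on plane waves. The norm $\|\partial_x(u_N\overline{u_M})\|_{L^2_{t,x}}$ therefore controls both types of interaction, and it gives the same power of $N$ for each.

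We bound this norm by the bilinear virial identity of Planchon and Vega \cite{PV}; see also \cite{CGT}. The idea of applying that identity to translated dyadic pieces of a solution, through density-flux identities with sources, is due to Ifrim and Tataru \cite{IT}. In our setting the sources depend \emph{sublinearly} on the bilinear norms, again because $\alpha<1$. A crude initial bound then improves itself in finitely many steps. No approximation by smooth solutions is needed, and this is why the results apply to all weak solutions.

To reach $H^2$, we must remove the high frequencies that the rough nonlinearity creates from $U$ alone. We do this by a normal form correction in the spirit of Shatah \cite{Sha}. It trades two space derivatives for one time derivative, as in \cite{Kato,HO,PT}. The time derivative produces the singular potential $|U|^{\alpha-1}|U_x|$. We control its averages by an estimate on roots of functions, of the kind found by Colombini, Jannelli and Spagnolo \cite{CJS} and Ghisi and Gobbino \cite{GG}. On intervals of length $N^{-1}$ these averages again have size $N^{1-\alpha}|U_x|^\alpha$. The same observation gives uniqueness.

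Section~\ref{sec:low} contains the estimates at the energy level. Regularity and uniqueness are proved in Sections~\ref{sec:high} and~\ref{sec:diff}, and the global theorems in Section~\ref{sec:global}. Section~\ref{sec:sharp} proves Theorem~\ref{threshold}\,b) by means of an explicit resonance.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:global} we assume $\frac13<\sigma<1$. We write $g(z)=|z|^{2\sigma}$, so that the equation is $u_t-iu_{xx}=g(u)u_x$. Fix $\alpha$ with $\frac23<\alpha<1$ and $\alpha\le2\sigma$, and put
$$\kappa=\frac{3\alpha}2-1\in\Big(0,\frac12\Big),\qquad\gamma=\frac\kappa4,\qquad\frac1q=1-\frac\alpha2 .$$
Then $q$ is dual to $2/\alpha$, and $\|f\|_{L^q}\le\|f\|_{L^1}^{1-\alpha}\|f\|_{L^2}^\alpha$. Since $g(z)$ is a locally Lipschitz function of $|z|^\alpha$, on bounded subsets of $\mathbb C$ we have
\begin{equation}\label{holder}
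|g(z_1)-g(z_2)|\lesssim\min\big\{|z_1-z_2|^\alpha,\ |z_1|^{\alpha-1}|z_1-z_2|\big\}.
\end{equation}

We also fix $R\ge1$ and let $0<T\le1$. In Sections~\ref{sec:prelim}--\ref{sec:diff}, a \emph{solution} means a finite energy solution on $[0,T]$ with $\|u\|_{L^\infty_TH^1_x}\le R$. Space-time norms are taken over $[0,T]\times\R$. Implicit constants may depend on $R$ and on the fixed exponents, but not on $T$, on frequencies or on translation parameters.

\subsection{Littlewood-Paley decomposition}
Let $p$ be smooth and even, with $0\le p\le1$, equal to $1$ on $[-1,1]$ and supported in $[-\frac76,\frac76]$. The letters $K,M,N$ range over $\{1,2,4,\dots\}$. With $D=-i\partial_x$, let $P_{\le N}=p(D/N)$, and let $P_{\le r}=0$ for $r<1$. We set
$$P_N=P_{\le N}-P_{\le N/2},\qquad P_{>r}=1-P_{\le r},\qquad u_N=P_Nu,\qquad\ell_N=\log_2(2N).$$
The spectrum of a function is the support of its Fourier transform in $x$. A function is \emph{localized at frequency $N$} if its spectrum lies in the support of the symbol of $P_N$. It \emph{has frequency $\lesssim N$} if its spectrum lies in $[-100N,100N]$. In the latter case $f$ and $N^{-1}f_x$ are convolutions of $f$ with kernels of the form $N\Phi(N\cdot)$, where $\Phi$ is a fixed Schwartz function.

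We write $f^h(x)=f(x+h)$. The notation $L(f_1,f_2)$ stands for an average of translates $\iint f_1^{h_1}f_2^{h_2}\,d\mu(h_1,h_2)$, where $\mu$ is a time independent measure of total variation $O(1)$. Our bilinear estimates will be uniform under translation of either factor. By Minkowski's inequality they then pass to the forms $L$, and they survive convolution of either factor with an integrable kernel. We use this without comment.

\subsection{A lemma on roots of functions}
For a complex valued function $f$ of $x$, define $W[f]=|f|^{\alpha-1}|f_x|$ where $f\ne0$, and $W[f]=0$ elsewhere. Recall that $f_x=0$ almost everywhere on $\{f=0\}$. The next lemma is an elementary version of the estimates in \cite{CJS,GG}.

\begin{lemma}\label{root}
Let $\frac1\alpha\le\beta\le2$, let $J$ be a compact interval, and let $f\in C^1(J)$ satisfy $|f'(x)-f'(y)|\le H|x-y|^{\beta-1}$ on $J$. Then
$$\int_JW[f]\,dx\lesssim\Big(|J|\sup_J|f'|+|J|^\beta H\Big)^\alpha .$$
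\end{lemma}

\begin{proof}
Since $W[f]\le W[\RE f]+W[\IM f]$ almost everywhere, we may assume that $f$ is real. Let $J_k$ be the components of the set of interior points of $J$ where $f'\ne0$. On each of them $f$ is monotone, so
$$\int_{J_k}W[f]\,dx=\int_{f(J_k)}|y|^{\alpha-1}\,dy\lesssim|f(J_k)|^\alpha .$$
If $f'$ has no interior zero, we use $|f(J)|\le|J|\sup_J|f'|$. Otherwise $f'$ vanishes at an endpoint of each $J_k$, so $|f(J_k)|\le H|J_k|^\beta$. It remains to note that $\sum_k|J_k|^{\alpha\beta}\le|J|^{\alpha\beta}$, because $\alpha\beta\ge1$.
\end{proof}

\subsection{Decomposition of the coefficient}
To a solution $u$ we associate the functions
$$U_N=P_{\le N/8}u,\qquad b_N=P_{\le N/8}\,g(U_N),\qquad Q_N=\big(N\langle N\cdot\rangle^{-2}\big)*\big(|U_N|+|\partial_xU_N|\big).$$
All three vanish for $N<8$. The function $b_N$ is real, has spectrum in $[-\frac N4,\frac N4]$, and satisfies $|b_N|\le C_0$ for a constant $C_0=C_0(R)$ which we now fix.

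\begin{lemma}\label{coef}
The following hold at each time.
\begin{enumerate}
\item[a)] $|b_N|+N^{\alpha-1}|\partial_xb_N|+N^\alpha|g(U_N)-b_N|\lesssim Q_N^\alpha$ pointwise.
\item[b)] $\|g(u)-b_N\|_{L^{2/\alpha}_x}\lesssim N^{-\alpha}$ and $\|g(u)-b_N\|_{L^\infty_x}\lesssim N^{-\alpha/2}$.
\item[c)] If $K\ge N/4$ and $\phi$ is bounded with frequency $\lesssim K$, then
$$\int W[U_N]\,|\phi|\,dx\lesssim K^{1-\alpha}\int Q_N^\alpha|\phi|\,dx .$$
\item[d)] Let $\frac1\alpha\le\beta\le2$ and $B=\sum_MM^\beta\|u_M\|_{L^\infty_x}<\infty$. If $\phi$ is bounded with frequency $\lesssim N$, then
$$\int W[u]\,|\phi|\,dx\lesssim\int\big(N^{1-\alpha}Q_N^\alpha+N^{1-\alpha\beta}B^\alpha\big)|\phi|\,dx .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $N$. The definition of $Q$ and the frequency localization of $U$ give
\begin{equation}\label{slow}
Q(x+y)\lesssim\langle Ny\rangle^2Q(x),\qquad|U|+|U_x|+N^{-1}|U_{xx}|\lesssim Q .
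\end{equation}
By \eqref{holder} we have $g(U)\lesssim Q^\alpha$ and
$$|g(U(x+y))-g(U(x))|\lesssim|y|^\alpha\langle Ny\rangle^{2\alpha}Q(x)^\alpha .$$
Integrate the last bound against the kernel of $P_{\le N/8}$, which has integral one, and against its derivative, which has integral zero. This proves a). In particular $|g(u)-b|\lesssim(|u-U|+N^{-1}Q)^\alpha$. The function in parentheses is $O(N^{-1})$ in $L^2$ and $O(N^{-1/2})$ in $L^\infty$, which gives b).

Let $J$ be an interval of length $K^{-1}$ and let $y\in J$. Lemma~\ref{root} with $\beta=2$, together with \eqref{slow}, gives $\int_JW[U]\lesssim K^{-\alpha}Q(y)^\alpha$. Write $\phi=\Phi_K*\phi$, where $\Phi_K=K\Phi(K\cdot)$ and $\Phi$ is an even Schwartz function. Then
$$(|\Phi_K|*W[U])(x)\lesssim\sum_{n\in\mathbb Z}\langle n\rangle^{-4}K^{1-\alpha}Q(x+n/K)^\alpha\lesssim K^{1-\alpha}Q(x)^\alpha,$$
and c) follows from Fubini's theorem.

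For d), note that $|u_x|\lesssim Q+N^{1-\beta}B$ and $|u_x(x)-u_x(y)|\lesssim B|x-y|^{\beta-1}$. If $|J|=N^{-1}$ and $y\in J$, Lemma~\ref{root} gives $\int_JW[u]\lesssim N^{-\alpha}Q(y)^\alpha+N^{-\alpha\beta}B^\alpha$. We conclude as in c), with $K=N$.
\end{proof}

\section{Low regularity estimates}\label{sec:low}

\subsection{Function spaces}
Let $\cA_N$ be the space of Lipschitz maps $v:[0,T]\to L^2$ with spectrum in $[-2N,2N]$. If $u$ is a solution, then $u_N\in\cA_N$. For $v\in\cA_N$ put
$$\rho=|v|^2,\qquad j=\IM(\overline vv_x),\qquad\Pi=2|v_x|^2-\tfrac12\rho_{xx}.$$
A \emph{drift} is a real function $b\in L^\infty_TW^{1,\infty}_x$ with $|b|\le C_0$. Given a drift, we define the sources $S_0,S_1\in L^\infty_TL^1_x$ by
\begin{equation}\label{densityflux}
\rho_t+\partial_x(2j-b\rho)=S_0,\qquad j_t+\partial_x(\Pi-bj)=S_1 .
\end{equation}
If $H=v_t-iv_{xx}-bv_x$, a direct computation gives
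\begin{equation}\label{sources}
S_0=-b_x|v|^2+2\RE(\overline vH),\qquad S_1=\RE\big(\overline{Dv}\,H+\overline v\,DH\big).
\end{equation}
We measure the sources by
$$\|S\|_*=\int_0^T\sup_{y\in\R}\Big|\int_y^\infty S(t,x)\,dx\Big|\,dt\le\|S\|_{L^1_{T,x}},$$
and define
$$\cR_N(v)=\inf_b\big(\|S_0\|_*+N^{-1}\|S_1\|_*\big),\qquad[v]_N=\big(\|v(0)\|_{L^2}^2+\cR_N(v)\big)^{1/2},$$
where the infimum is over all drifts. These quantities are translation invariant. Integrating the first identity in \eqref{densityflux}, we find
\begin{equation}\label{masschange}
\big|\|v(t)\|_{L^2}^2-\|v(0)\|_{L^2}^2\big|\le\cR_N(v).
\end{equation}
The choice $b=0$ gives the crude bound
\begin{equation}\label{crude}
\cR_N(v)\lesssim\|v\|_{\En}\|v_t-iv_{xx}\|_{\En}<\infty .
\end{equation}
To leave room for the normal form correction, we also set
\begin{gather*}
\|z\|_{Z_N}=\|z\|_{\En}+N^{1/2}\|z\|_{L^\infty_{T,x}},\\
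\|f\|_{X_N}=\inf\big\{[v]_N+\|z\|_{Z_N}:\ f=v+z,\ v,z\in\cA_N\big\}.
\end{gather*}
No triangle inequality for $[\cdot]_N$ or $\|\cdot\|_{X_N}$ will be used. We have $\|f\|_{\En}\le\|f\|_{X_N}\le[f]_N$. Most estimates will involve only the interpolated quantities
$$\Theta_N(f)=\|f\|_{\En}^{1-\alpha}\|f\|_{X_N}^\alpha,\qquad\theta_N(f)=\|f\|_{\En}^{1-\alpha}[f]_N^\alpha ,$$
which satisfy $\|f\|_{\En}\le\Theta_N(f)\le\theta_N(f)\le[f]_N$.

\subsection{Bilinear estimates}
The next proposition is the bilinear virial argument of \cite{PV,IT}, with drifts included.

\begin{proposition}\label{morawetz}
Let $M\le N$, $v\in\cA_N$ and $w\in\cA_M$. Then for all $h\in\R$,
$$\|\partial_x(v\overline{w^h})\|_{L^2_{T,x}}\lesssim N^{1/2}[v]_N[w]_M .$$
\end{proposition}

\begin{proof}
We may assume $h=0$. Choose drifts $b_v$ and $b_w$, and consider
$$\mathcal I(t)=\iint_{x>y}\big(j_v(x)\rho_w(y)-\rho_v(x)j_w(y)\big)\,dx\,dy .$$
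This function is Lipschitz, and $|\mathcal I|\lesssim N[v]_N^2[w]_M^2$. By \eqref{densityflux},
$$\mathcal I'=\int\big(\Pi_v\rho_w+\rho_v\Pi_w-4j_vj_w\big)dx-\int(b_v-b_w)(j_v\rho_w-\rho_vj_w)\,dx+\mathcal S,$$
where
$$\mathcal S=\iint_{x>y}\big(S_1^v(x)\rho_w(y)+j_v(x)S_0^w(y)-S_0^v(x)j_w(y)-\rho_v(x)S_1^w(y)\big)\,dx\,dy .$$
After an integration by parts, the first integral in $\mathcal I'$ equals $2\|\partial_x(v\overline w)\|_{L^2_x}^2$. Since $j_v\rho_w-\rho_vj_w=\IM\big(\overline vw\,\partial_x(v\overline w)\big)$, the second is bounded in absolute value by
$$\|\partial_x(v\overline w)\|_{L^2_x}^2+C_0^2\|v\overline w\|_{L^2_x}^2 .$$
Here $\|v\overline w\|_{L^2_x}^2\lesssim N[v]_N^2[w]_M^2$ by Bernstein's inequality. In each term of $\mathcal S$ we first integrate the source over its half line. This gives
$$\int_0^T|\mathcal S|\,dt\lesssim\big(N\|S_0^v\|_*+\|S_1^v\|_*\big)[w]_M^2+\big(N\|S_0^w\|_*+\|S_1^w\|_*\big)[v]_N^2 .$$
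Now integrate $\mathcal I'$ in time and take the infimum over the drifts.
\end{proof}

For a solution $u$ we write
$$\Lambda_N=1+\sum_{M\le N}M[u_M]_M .$$

\begin{corollary}\label{bilinear}
Let $M\le N$, $f\in\cA_N$ and $w\in\cA_M$. The following hold uniformly in $h$.
\begin{enumerate}
\item[a)] $\|\partial_x(f\overline{w^h})\|_{L^q_{T,x}}\lesssim N^{1-\frac\alpha2}\Theta_N(f)\theta_M(w)$. If $M\ge N/16$, then $\theta_M(w)$ can be replaced by $\Theta_M(w)$.
\item[b)] If $f$ is localized at frequency $N$ and $M\le N/8$, then $\|fw^h\|_{L^q_{T,x}}\lesssim N^{-\frac\alpha2}\Theta_N(f)\theta_M(w)$.
\item[c)] $\|f\|_{L^6_TL^\infty_x}\lesssim N^{\frac16}\Theta_N(f)$.
\item[d)] If $f$ is localized at frequency $N$, then $\|Q_N^\alpha f^h\|_{L^2_{T,x}}\lesssim N^{-\frac\alpha2}\Lambda_N^\alpha\theta_N(f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $z\in\cA_N$, Bernstein's inequality gives $\|\partial_x(z\overline{w^h})\|_{L^2_{T,x}}\lesssim N^{1/2}\|z\|_{Z_N}\|w\|_{\En}$. Splitting $f=v+z$ and using Proposition~\ref{morawetz}, we obtain
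\begin{equation}\label{L2bil}
\|\partial_x(f\overline{w^h})\|_{L^2_{T,x}}\lesssim N^{1/2}\|f\|_{X_N}[w]_M .
\end{equation}
If $M\ge N/16$, we can split $w$ in the same way and replace $[w]_M$ by $\|w\|_{X_M}$. We also have $\|\partial_x(f\overline{w^h})\|_{L^1_{T,x}}\lesssim N\|f\|_{\En}\|w\|_{\En}$. Interpolation gives a). In case b) the spectrum of $f\overline{w^h}$ lies in $\{\frac N4\le|\xi|\le3N\}$, so the derivative can be removed with a gain of $N^{-1}$.

For c), apply the inequality $\|\rho\|_{L^\infty}\lesssim\|\rho\|_{L^1}^{1/3}\|\rho_x\|_{L^2}^{2/3}$ to $\rho=|f|^2$. By the second version of \eqref{L2bil},
$$\|f\|_{L^6_TL^\infty_x}\lesssim N^{1/6}\|f\|_{\En}^{1/3}\|f\|_{X_N}^{2/3},$$
and this suffices because $\alpha>\frac23$. Finally, in case d), Proposition~\ref{morawetz} and the separation of frequencies give
$$\|Q_Nf^h\|_{L^2_{T,x}}\lesssim\sum_{K\le N/8}K\sup_{h'}\|f\overline{u_K^{h'}}\|_{L^2_{T,x}}\lesssim N^{-1/2}\Lambda_N[f]_N .$$
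We conclude by H\"older's inequality, $\|Q_N^\alpha f^h\|_{L^2}\le\|Q_Nf^h\|_{L^2}^\alpha\|f\|_{L^2}^{1-\alpha}$.
\end{proof}

\subsection{A frequency localized estimate}
We now bound the sources created by the transport term. The estimate will be applied to solutions and to differences of solutions. The correction $z$ is zero except in Section~\ref{sec:high}.

\begin{proposition}\label{key}
Let $u$ be a solution and let $w\in L^\infty_TH^1_x\cap W^{1,\infty}_TH^{-1}_x$. Let $z\in\cA_N$ be localized at frequency $N$, and suppose that $v=w_N-z$ satisfies
$$v_t-iv_{xx}=P_N\big(g(u)\partial_xP_{>N/8}w\big)+f .$$
Put
$$c=\sum_{M\ge N/4}\Big(\frac NM\Big)^\kappa\Theta_M(w_M),\qquad e=\sum_{N/4\le M\le4N}\|w_M\|_{\En}+N^\alpha\|z\|_{\En}.$$
Then
\begin{equation}\label{keybound}
\cR_N(v)\lesssim T^{\frac13}N^{-\frac\kappa3}\big(\theta_N(v)+c\big)\big(c+\Lambda_N^\alpha e\big)+\sup_h\|fv^h\|_{L^1_{T,x}} .
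\end{equation}
\end{proposition}

\begin{proof}
We use the drift $b=b_N$. Set $V=g(u)-b$ and $a=\sum_{N/4\le M\le4N}w_M$, so that $P_Na=w_N$. If $M\ge8N$, then $P_N(b_M\partial_xw_M)=0$ by the location of the spectra. Therefore
$$H:=v_t-iv_{xx}-bv_x=f+H_1+H_2+H_3,$$
where
$$H_1=bz_x+[P_N,b]a_x,\qquad H_2=\sum_{M\ge8N}P_N\big((g(u)-b_M)\partial_xw_M\big),\qquad H_3=P_N(Va_x).$$
Each of the four terms has frequency $\lesssim N$. By \eqref{sources}, a term $F$ of this kind contributes at most $C\sup_h\|Fv^h\|_{L^1_{T,x}}$ to $\cR_N(v)$. This accounts for $f$. Below we use the identities
$$1-\tfrac{3\alpha}2=-\kappa,\qquad1-\tfrac\alpha2=\alpha-\kappa,\qquad\tfrac13-\tfrac\alpha2=-\tfrac\kappa3 .$$

\medskip\noindent\textbf{Estimate for $b_x|v|^2$ and $H_1$.}
If $k_N$ is the kernel of $P_N$, then
$$[P_N,b]a_x(x)=-\int_0^1\!\!\int yk_N(y)\,b_x(x-ry)\,a_x(x-y)\,dy\,dr=N^{-1}L(b_x,a_x)(x).$$
Lemma~\ref{coef}\,a), the Cauchy-Schwarz inequality and Corollary~\ref{bilinear}\,d) give
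\begin{align*}
\|b_x|v|^2\|_{L^1_{T,x}}+\|H_1v^h\|_{L^1_{T,x}}
&\lesssim\Big(N^{1-\alpha}\big(\|v\|_{L^2_{T,x}}+\|a\|_{L^2_{T,x}}\big)+N\|z\|_{L^2_{T,x}}\Big)\sup_{h'}\|Q_N^\alpha v^{h'}\|_{L^2_{T,x}}\\
&\lesssim T^{\frac12}N^{-\kappa}\Lambda_N^\alpha\,e\,\theta_N(v).
\end{align*}

\medskip\noindent\textbf{Estimate for $H_2$.}
We use Lemma~\ref{coef}\,b) and Corollary~\ref{bilinear}\,b), with $w_M$ as the high frequency factor:
$$\|H_2v^h\|_{L^1_{T,x}}\lesssim\sum_{M\ge8N}T^{\frac\alpha2}M^{-\alpha}\cdot M^{1-\frac\alpha2}\Theta_M(w_M)\theta_N(v)\le T^{\frac\alpha2}N^{-\kappa}c\,\theta_N(v).$$

\medskip\noindent\textbf{Estimate for $H_3$.}
Here we cannot take absolute values at once. Insert $v=P_Na-z$ in \eqref{sources}. By Lemma~\ref{coef}\,b), the terms containing $z$ contribute at most
$$C\|z\|_{L^2_{T,x}}\|V\|_{L^\infty_{T,x}}\|a_x\|_{L^2_{T,x}}\lesssim TN^{1-\frac\alpha2}\|z\|_{\En}\,c\le TN^{-\kappa}ec .$$
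What remains of $S_0$ and $N^{-1}S_1$ is a sum of terms $S=\RE\big(\overline{A_1a}\,A_2(Va_x)\big)$ with $A_1,A_2\in\{P_N,N^{-1}DP_N\}$. These multipliers have real symbols, so they are self-adjoint. Let $\chi_y$ be the indicator function of $(y,\infty)$. Since $V$ is real,
\begin{equation}\label{halfline}
\int_y^\infty S\,dx=\int_y^\infty V\,\RE\big(a_x\overline{A_1A_2a}\big)\,dx+\RE\int Va_x\,\overline{[A_2,\chi_y]A_1a}\,dx .
\end{equation}
The decay of the kernel of $A_2$ gives $|[A_2,\chi_y]A_1a(x)|\lesssim\langle N(x-y)\rangle^{-2}\|a\|_{L^\infty_x}$. The last term of \eqref{halfline} is thus $O(\|V\|_{L^\infty_x}\|a\|_{L^\infty_x}^2)$, uniformly in $y$. By Lemma~\ref{coef}\,b) and Corollary~\ref{bilinear}\,c), the time integral of this bound is
$$O\big(T^{\frac23}N^{\frac13-\frac\alpha2}c^2\big)=O\big(T^{\frac23}N^{-\frac\kappa3}c^2\big).$$

For the first term of \eqref{halfline}, write $A_1A_2=m(D/N)$ with $m$ real. As a bilinear expression in $\widehat a(\xi)$ and $\overline{\widehat a(\eta)}$, the function $2\RE(a_x\overline{m(D/N)a})$ has symbol
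$$i\xi\,m(\eta/N)-i\eta\,m(\xi/N).$$
This vanishes on the diagonal, so it equals $i(\xi-\eta)n(\xi/N,\eta/N)$ for a smooth function $n$ from a fixed finite list. As $a$ has frequency $\lesssim N$, we may cut $n$ off to have compact support. Hence $\RE(a_x\overline{A_1A_2a})=\partial_xL(a,\overline a)$. Lemma~\ref{coef}\,b) and the second part of Corollary~\ref{bilinear}\,a) now give
$$\|V\partial_xL(a,\overline a)\|_{L^1_{T,x}}\lesssim T^{\frac\alpha2}N^{-\alpha}N^{1-\frac\alpha2}c^2=T^{\frac\alpha2}N^{-\kappa}c^2 .$$
Since $\frac\alpha2>\frac13$, these estimates add up to \eqref{keybound}.
\end{proof}

\begin{corollary}\label{linear}
Let $u$ be a solution, and let $w\in L^\infty_TH^1_x$ solve $w_t-iw_{xx}=g(u)w_x+k$ with $k\in\En$. Put
$$d_N=\sum_M\min\Big\{\frac MN,\Big(\frac NM\Big)^\kappa\Big\}\theta_M(w_M),\qquad e_N=\sum_{N/4\le M\le4N}\|w_M\|_{\En}.$$
Then
$$\cR_N(w_N)\lesssim T^{\frac13}N^{-\frac\kappa3}d_N\big(d_N+\Lambda_N^\alpha e_N\big)+\sup_h\|kw_N^h\|_{L^1_{T,x}} .$$
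\end{corollary}

\begin{proof}
Apply Proposition~\ref{key} with $z=0$ and $f=P_Nk+f_0$, where
$$f_0=P_N\big(g(u)\partial_xP_{\le N/8}w\big)=P_N\big((g(u)-b_N)\partial_xP_{\le N/8}w\big).$$
We have $c+\theta_N(w_N)\lesssim d_N$. By Lemma~\ref{coef}\,b) and Corollary~\ref{bilinear}\,b),
\[\|f_0w_N^h\|_{L^1_{T,x}}\lesssim T^{\frac\alpha2}N^{-\alpha}\sum_{M\le N/8}MN^{-\frac\alpha2}\theta_M(w_M)\theta_N(w_N)\le T^{\frac\alpha2}N^{-\kappa}d_N^2 .\qedhere\]
\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{uniform}
Every solution satisfies $\cR_N(u_N)\lesssim N^{-2-\gamma}$ and $[u_N]_N\lesssim N^{-1}$.
\end{proposition}

\begin{proof}
Suppose that for some $0<\delta\le\frac12$ we know
\begin{equation}\label{boot}
[u_N]_N\lesssim N^{-1+\delta}\quad\text{for all }N .
\end{equation}
This holds with $\delta=\frac12$ by \eqref{crude}, since $\|u_N\|_{\En}\lesssim N^{-1}$ and $\|g(u)u_x\|_{\En}\lesssim1$. From \eqref{boot} we get $\theta_N(u_N)\lesssim N^{-1+\alpha\delta}$ and $\Lambda_N\lesssim_\delta N^\delta$. In Corollary~\ref{linear} with $w=u$ and $k=0$, we therefore have $d_N+\Lambda_N^\alpha e_N\lesssim_\delta N^{-1+\alpha\delta}$. It follows that
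\begin{equation}\label{boot2}
\cR_N(u_N)\lesssim_\delta N^{-2-\frac\kappa3+2\alpha\delta}.
\end{equation}
In particular, \eqref{boot} holds with $\alpha\delta$ in place of $\delta$. After a number of steps depending only on $\alpha$, we reach $2\alpha\delta\le\frac\kappa{12}$. Then \eqref{boot2} gives the first claim, and the second follows from it.
\end{proof}

From now on we know that $\Lambda_N\lesssim\ell_N$. Corollary~\ref{bilinear}\,d) then gives
\begin{equation}\label{transversal}
\sup_h\|Q_N^\alpha v^h\|_{L^2_{T,x}}\lesssim N^{-\frac\alpha2}\ell_N[v]_N
\end{equation}
for all $v\in\cA_N$ localized at frequency $N$.

\subsection{Conservation laws}
The proof of energy conservation follows the commutator scheme used by Constantin, E and Titi \cite{CET} for the Euler equations. Our bilinear estimates take the place of their regularity assumption.

\begin{proposition}\label{conservation}
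Every solution conserves $\mathcal M$, $\mathcal P$ and $E$.
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the real $L^2$ pairing. Write $F(u)=g(u)u_x$, $P=P_{\le N}$ and $v=Pu$, so that $v_t=iv_{xx}+PF(u)$. As $N\to\infty$, we have $v(t)\to u(t)$ in $H^1$ and $F(v(t))\to F(u(t))$ in $L^2$ for every $t$, with uniform bounds. Hence
$$\frac d{dt}\mathcal M(v)=\langle v,PF(u)\rangle\to\langle u,F(u)\rangle=0,\qquad\frac d{dt}\mathcal P(v)=\langle iv_x,PF(u)\rangle\to\langle iu_x,F(u)\rangle=0 .$$
By dominated convergence, $\mathcal M$ and $\mathcal P$ are conserved.

The functional $E$ is $C^1$ on $H^1$, with $E'(v)=-v_{xx}+iF(v)$; see \cite[Section 2]{HO}. Thus
$$\frac d{dt}E(v)=\langle iF(v),PF(u)\rangle+\frac12\int\big(g(v)-g(u)\big)\partial_x|v_x|^2\,dx+\int g(u)\mathcal B\,dx,$$
where $\mathcal B=\RE\big(Pu_x\overline{Pu_{xx}}-u_x\overline{P^2u_{xx}}\big)$. It suffices to show that each of the three terms tends to zero in $L^1(0,T)$. For the first, this is dominated convergence. For the second, we have $\|g(v)-g(u)\|_{L^{2/\alpha}_{T,x}}\lesssim N^{-\alpha}$. Corollary~\ref{bilinear}\,a) and Proposition~\ref{uniform} give $\|\partial_x|v_x|^2\|_{L^q_{T,x}}\lesssim N^{1-\frac\alpha2}\ell_N$. So the second term is $O(N^{-\kappa}\ell_N)$.

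As a bilinear expression in $\widehat{u_x}(\xi)$ and $\overline{\widehat{u_x}(\eta)}$, the function $2\mathcal B$ has symbol $i(\xi-\eta)n(\xi/N,\eta/N)$, where
$$n(\xi,\eta)=p(\xi)p(\eta)-\frac{\xi p(\xi)^2-\eta p(\eta)^2}{\xi-\eta}.$$
This function is smooth and symmetric. It vanishes on $[-1,1]^2$, and it equals $\eta p(\eta)^2/(\xi-\eta)$ for $|\xi|\ge4$. Consequently $|\partial_\xi^k\partial_\eta^l(n(\xi/N,\eta/N))|\lesssim_{k,l}\langle\xi\rangle^{-k}\langle\eta\rangle^{-l}$, uniformly in $N$. A dyadic decomposition of both factors gives
$$\mathcal B=\sum_{\max\{K,M\}\ge N}KM\,\partial_xL(u_K,\overline{u_M}).$$
By symmetry, consider $M\le K$. Split $g(u)=(g(u)-b_K)+b_K$ and integrate by parts in the second piece. Lemma~\ref{coef}, Corollary~\ref{bilinear}\,a), Proposition~\ref{uniform} and \eqref{transversal} give
$$KM\int_0^T\Big|\int g(u)\,\partial_xL(u_K,\overline{u_M})\,dx\Big|\,dt\lesssim K^{-\alpha}K^{1-\frac\alpha2}+K^{1-\alpha}K^{-\frac\alpha2}\ell_K\lesssim K^{-\kappa}\ell_K .$$
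The sum over $M\le K$ and $K\ge N$ is $O(N^{-\kappa}\ell_N^2)$, which tends to zero.
\end{proof}

\section{High regularity estimates}\label{sec:high}

The estimate for $f_0$ in Corollary~\ref{linear} is too weak to propagate $H^2$ regularity. The next lemma removes the worst part of this term by a normal form correction.

\begin{lemma}\label{step}
Let $1\le s\le2$ and $A\ge1$. Let $u$ be a solution with $\|u_N\|_{X_N}\le AN^{-s}$ for all $N$. Then for all $N$,
$$\|u_N\|_{X_N}\le\|u_N(0)\|_{L^2}+CAN^{-s-\frac\gamma2}.$$
\end{lemma}

\begin{proof}
Fix $N$ and write $U,b,Q,\ell$ for $U_N,b_N,Q_N,\ell_N$. If $N<8$, let $z=0$. Otherwise, let
$$z=i\partial_x^{-2}P_N\big(g(U)U_x\big)=i\partial_x^{-2}P_N\big((g(U)-b)U_x\big).$$
Then $-iz_{xx}=P_N(g(U)U_x)$. So $v=u_N-z$ solves the equation of Proposition~\ref{key} with $w=u$ and
$$f=P_N\big((g(u)-g(U))U_x\big)-z_t .$$

\medskip\noindent\textbf{Estimate for $z$.}
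The hypothesis and the equation give
\begin{equation}\label{Ut}
\|U_{xx}\|_{\En}+\|U_t\|_{\En}\lesssim AN^{2-s}\ell .
\end{equation}
At each time, $\|Q\|_{L^2_x}\lesssim1$ and $\|Q\|_{L^\infty_x}^2\lesssim1+\|U_x\|_{L^2_x}\|U_{xx}\|_{L^2_x}\lesssim AN^{2-s}\ell$. By Lemma~\ref{coef}\,a), $|(g(U)-b)U_x|\lesssim N^{-\alpha}Q^{1+\alpha}$. Since $1+\alpha<2$ and $\alpha-\frac12>\frac16$, we obtain
\begin{equation}\label{zbound}
\|z\|_{\En}+\|z\|_{L^\infty_{T,x}}\lesssim AN^{-s-\alpha}\ell,\qquad\|z\|_{Z_N}\lesssim AN^{-s-\frac16}.
\end{equation}

\medskip\noindent\textbf{The time derivative of $z$.}
In the sense of distributions,
$$\partial_t\big(g(U)U_x\big)=G+g(U)U_{xt}\quad\text{with}\quad|G|\lesssim W[U]\,|U_t| .$$
To see this, replace $g(\zeta)$ by $(|\zeta|^2+\epsilon)^\sigma$. The gradient of this function vanishes at $0$ and is $O(|\zeta|^{\alpha-1})$ on bounded sets, uniformly in $\epsilon$. By Lemma~\ref{root}, the integrals of $W[U]$ over unit intervals are uniformly bounded. As $U_t$ is bounded, we can let $\epsilon\to0$ by dominated convergence. Since $P_N(bU_{xt})=0$, it follows that
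\begin{equation}\label{zt}
z_t=i\partial_x^{-2}P_N\big(G+(g(U)-b)U_{xt}\big).
\end{equation}
Pairing with an $L^2$ function and using Lemma~\ref{coef}\,c), we see that $z_t\in\En$. Thus $z$ and $v$ belong to $\cA_N$.

\medskip\noindent\textbf{Estimate for $f$.}
Let $Y=\sup_h\|Q^\alpha v^h\|_{L^2_{T,x}}$. By \eqref{holder}, almost everywhere,
$$|(g(u)-g(U))U_x|\lesssim W[U]\sum_{M\ge N/4}|u_M| .$$
We apply Lemma~\ref{coef}\,c) with $K=M$ and $\phi=u_Mv^h$, and obtain
$$\|(g(u)-g(U))U_xv^h\|_{L^1_{T,x}}\lesssim\sum_{M\ge N/4}M^{1-\alpha}\|u_M\|_{\En}Y\lesssim AN^{1-\alpha-s}Y .$$
In \eqref{zt} we use Lemma~\ref{coef}\,c) with $K=N$ and $\phi=U_tv^h$ for the first term, and Lemma~\ref{coef}\,a) for the second. Together with \eqref{Ut}, this gives
$$\|z_tv^h\|_{L^1_{T,x}}\lesssim N^{-2}N^{1-\alpha}\|U_t\|_{\En}Y\lesssim AN^{1-\alpha-s}\ell\,Y .$$
By \eqref{transversal} we conclude that $\sup_h\|fv^h\|_{L^1_{T,x}}\lesssim AN^{-s-\kappa}\ell^2[v]_N$.

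\medskip\noindent\textbf{Conclusion.}
In Proposition~\ref{key} we have $c\lesssim AN^{-s}$ by hypothesis, and $e\lesssim AN^{-s}\ell$ by \eqref{zbound}. Since $N^{-\kappa/3}\ell^2\lesssim N^{-\gamma}$, we arrive at
$$\cR_N(v)\lesssim AN^{-s-\gamma}\big([v]_N+AN^{-s}\big).$$
Now $[v]_N^2=\|v(0)\|_{L^2}^2+\cR_N(v)$ is finite, and $\|v(0)\|_{L^2}\lesssim AN^{-s}$. Hence $[v]_N\lesssim AN^{-s}$, and then $\cR_N(v)\lesssim A^2N^{-2s-\gamma}$. Finally,
$$\|u_N\|_{X_N}\le[v]_N+\|z\|_{Z_N}\le\|u_N(0)\|_{L^2}+\cR_N(v)^{1/2}+2\|z\|_{Z_N}.$$
The lemma follows from \eqref{zbound}, because $\frac\gamma2<\frac16$.
\end{proof}

Write $A_s(t)=1+\sup_NN^s\|u_N(t)\|_{L^2}$.

\begin{proposition}\label{persistence}
Let $1\le s\le2$, and let $u$ be a solution with $u(0)\in H^s$. Then
\begin{equation}\label{tail}
\|u_N\|_{\En}\le\|u_N\|_{X_N}\le\|u_N(0)\|_{L^2}+CA_s(0)N^{-s-\frac\gamma2}.
\end{equation}
In particular $u\in C([0,T];H^s)$, and for each $\beta<s-\frac16$,
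\begin{equation}\label{besov}
\|u\|_{L^\infty_TH^s_x}+\sum_NN^\beta\|u_N\|_{L^6_TL^\infty_x}\lesssim1+\|u(0)\|_{H^s}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the statement that $\|u_N\|_{X_N}\lesssim A_s(0)N^{-r}$ for all $N$. It holds for $r=1$ by Proposition~\ref{uniform}. If it holds for some $r\in[1,s]$, then Lemma~\ref{step} shows that it holds for $\min\{s,r+\frac\gamma2\}$. After finitely many steps it holds for $r=s$, and one more application of the lemma gives \eqref{tail}. By \eqref{tail}, the series $\sum u_N$ converges in $H^s$ uniformly in time. This proves continuity and the first bound in \eqref{besov}. The second bound follows from Corollary~\ref{bilinear}\,c).
\end{proof}

\section{Uniqueness and Lipschitz dependence in \texorpdfstring{$L^2$}{L2}}\label{sec:diff}

In the equation for a difference, we let the rough solution provide the transport speed and the regular solution provide the singular potential.

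\begin{proposition}\label{weakstrong}
Let $\frac1\alpha+\frac16<s\le2$. Let $u$ and $\tilde u$ be solutions, with $u(0)\in H^s$. Then
$$\|u-\tilde u\|_{\En}\le C\|u(0)-\tilde u(0)\|_{L^2},$$
where $C$ depends only on the exponents, on $R$ and on a bound for $\|u(0)\|_{H^s}$.
\end{proposition}

\begin{proof}
In this proof, constants may also depend on the bound for $\|u(0)\|_{H^s}$. By \eqref{besov}, $u$ is bounded in $H^s$ on $[0,T]$. After subdividing the interval, we may therefore assume that $T$ is small. The function $w=u-\tilde u$ solves
$$w_t-iw_{xx}=g(\tilde u)w_x+k,\qquad k=\big(g(u)-g(\tilde u)\big)u_x,$$
and $|k|\lesssim W[u]\,|w|$ almost everywhere by \eqref{holder}. Set $m^2=\sum_N[w_N]_N^2$. This is finite, since \eqref{crude} gives $[w_N]_N^2\lesssim N^{-1}$.

Choose $\frac1\alpha<\beta<s-\frac16$. By \eqref{besov}, the function $B(t)$ of Lemma~\ref{coef}\,d) is bounded in $L^6(0,T)$. Apply that lemma with $\phi=|w_N^h|^2$, and then use \eqref{transversal}. For some $0<\epsilon\le\gamma$ we obtain
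$$\|W[u]^{1/2}w_N^h\|_{L^2_{T,x}}^2\lesssim T^{\frac12}\big(N^{-\kappa}\ell_N+N^{1-\alpha\beta}\big)[w_N]_N^2\lesssim T^{\frac12}N^{-2\epsilon}m^2 .$$
Taking square roots and summing over $N$ gives $\|W[u]^{1/2}w\|_{L^2_{T,x}}\lesssim T^{\frac14}m$. By the Cauchy-Schwarz inequality,
$$\sup_h\|kw_N^h\|_{L^1_{T,x}}\lesssim T^{\frac12}N^{-\epsilon}m^2 .$$
Now use Corollary~\ref{linear} with the solution $\tilde u$. We have $d_N+e_N\lesssim m$ and $\Lambda_N\lesssim\ell_N$, so $\cR_N(w_N)\lesssim T^{\frac13}N^{-\epsilon}m^2$. Summing over $N$, we find
$$m^2\lesssim\|w(0)\|_{L^2}^2+T^{\frac13}m^2 .$$
For small $T$ this yields $\|w\|_{\En}\lesssim m\lesssim\|w(0)\|_{L^2}$.
\end{proof}

\section{Global well-posedness}\label{sec:global}

We use the following existence theorem. The equation in \cite{HO} has the opposite sign in front of the nonlinearity, and is converted to ours by $x\mapsto-x$.

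\begin{theorem}[{Hayashi and Ozawa \cite[Theorem 1.7]{HO}}]\label{HOthm}
Let $0<\sigma<1$ and $u_0\in H^1(\R)$. Then \eqref{gDNLS} has a weakly continuous solution $u\in L^\infty(\R;H^1)$ with $\mathcal M(u(t))=\mathcal M(u_0)$ and $E(u(t))\le E(u_0)$ for all $t\in\R$.
\end{theorem}

By time translation and the symmetry $u\mapsto\overline u(-t,-x)$, the results of the previous sections apply from any initial time and in both directions.

\begin{proof}[Proof of Theorem~\ref{energy}\,a) and Theorem~\ref{threshold}\,a)]
Let $u$ be a finite energy solution on an interval containing $0$. By Proposition~\ref{conservation} it conserves $\mathcal M$, $\mathcal P$ and $E$. By \eqref{coercive}, $\|u(t)\|_{H^1}\le R$ on the whole interval, with $R$ depending only on a bound for $\|u(0)\|_{H^1}$. Theorem~\ref{threshold}\,a) now follows from Proposition~\ref{uniform} and \eqref{masschange}. At a finite endpoint of the interval, $u$ has a weak limit in $H^1$, and Theorem~\ref{HOthm} continues it globally.

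Let $u$ be global with $u(0)\in H^s$, where $1\le s\le2$. Proposition~\ref{persistence}, applied on consecutive unit intervals, gives $u\in C(\R;H^s)$. For $1\le r\le s$ and $T>0$, let $A_r^*=\sup_{|t|\le T}A_r(t)$. Adding the bounds \eqref{tail} over unit intervals, we obtain
\begin{equation}\label{globaltail}
\sup_{|t|\le T}\|u_N(t)\|_{L^2}\le\|u_N(0)\|_{L^2}+C(1+T)A_r^*N^{-r-\frac\gamma2}.
\end{equation}
Thus $A_{r'}^*\lesssim A_s(0)+(1+T)A_r^*$ for $r'=\min\{s,r+\frac\gamma2\}$. Since $A_1^*\lesssim1$, finitely many steps give
\begin{equation}\label{poly}
A_s^*\lesssim(1+T)^{k}A_s(0)
\end{equation}
for an integer $k$ depending only on $\gamma$. Inserting this in \eqref{globaltail} with $r=s$ gives a polynomial bound for the $H^s$ norm.
\end{proof}

\begin{lemma}\label{compact}
Let $1\le s\le2$, and let $u^n$ be global finite energy solutions with $u^n(0)\to u_0$ in $H^s$. Then a subsequence converges in $C([-T,T];H^s)$, for every $T$, to a global finite energy solution with data $u_0$.
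\end{lemma}

\begin{proof}
The sequence is bounded in $L^\infty(\R;H^1)\cap W^{1,\infty}(\R;H^{-1})$. By the theorems of Rellich and Arzel\`a-Ascoli, a subsequence converges in $C([-T,T];L^2_{loc})$, for every $T$, to some $u\in L^\infty(\R;H^1)$. Then $g(u^n)\to g(u)$ in $L^2_{loc}$ and $u^n_x\rightharpoonup u_x$, so $u$ is a finite energy solution with data $u_0$. By conservation of mass,
$$\|u^n(t)-u(t)\|_{L^2}^2=\|u^n(0)\|_{L^2}^2-\|u_0\|_{L^2}^2-2\langle u^n(t)-u(t),u(t)\rangle .$$
This tends to zero uniformly on $[-T,T]$, since $u([-T,T])$ is compact in $L^2$. Finally, \eqref{globaltail} and \eqref{poly} show that $P_{>N}u^n$ and $P_{>N}u$ tend to zero in $C([-T,T];H^s)$ as $N\to\infty$, uniformly in $n$. The convergence therefore holds in $C([-T,T];H^s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\sigma<\frac12$, take $\alpha=2\sigma$. Otherwise take $\alpha<1$ close to $1$. In both cases we can arrange that $s>\frac1\alpha+\frac16$. Theorem~\ref{HOthm} gives a global finite energy solution, and it lies in $C(\R;H^s)$ by Theorem~\ref{energy}\,a). Applying Proposition~\ref{weakstrong} on consecutive intervals of length at most one gives uniqueness and \eqref{lip}. Continuous dependence follows from uniqueness and Lemma~\ref{compact}.
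\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}\,b)]
We use the classical category argument for generic uniqueness, which goes back to Orlicz \cite{Orl}. For $u_0\in H^1$ and $k\ge1$, let $\delta_k(u_0)$ be the diameter in $C([-k,k];H^1)$ of the set of global finite energy solutions with data $u_0$. Lemma~\ref{compact} with $s=1$, applied to pairs of solutions, shows that $\delta_k$ is upper semicontinuous on $H^1$. As $\delta_k$ is nondecreasing in $k$,
$$\mathcal G=\bigcap_{k\ge1}\{u_0:\ \delta_k(u_0)<1/k\}.$$
This is a $G_\delta$ set. It contains $H^2$ by Theorem~\ref{main}, so it is dense. The statement on convergence follows from Lemma~\ref{compact}.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

We prove Theorem~\ref{threshold}\,b). Let $0<\sigma\le\frac13$ and $F(v)=|v|^{2\sigma}v_x$. The argument does not require uniqueness, and it applies to any solution given by Theorem~\ref{HOthm}.

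\subsection{A resonance}
Let $e_k=e^{i(kx-k^2t)}$. The construction rests on the identity $e_{-2}^2e_1=e_{-3}$. For small $\delta>0$ put
$$\Psi=1+\delta(e_1+e_{-2}),$$
and let $c_*$ be the mean of $F(\Psi)\overline{e_{-3}}$ over a period in $(t,x)$. We expand
$$F(\Psi)=\frac1{\sigma+1}\overline\Psi^{\,\sigma}\,\partial_x\big(\Psi^{\sigma+1}\big)$$
in powers of $\delta$. For integers $m$ and $n$, we have $e_{-2}^me_1^n=e_{-3}$ only if $(m,n)=(2,1)$. The leading contribution to $c_*$ therefore comes from the cubic term of $\Psi^{\sigma+1}$, and
$$c_*=\frac{-3i}{\sigma+1}\cdot3\binom{\sigma+1}3\delta^3+O(\delta^4)=\frac{3i}2\sigma(1-\sigma)\delta^3+O(\delta^4).$$
Fix $\delta$ so that $c_*\ne0$.

\subsection{Growth of the resonant mode}
Fix a nonzero real Schwartz function $\chi$ with spectrum in $[-1,1]$. For small $\epsilon>0$, let $v^0(t,x)=\chi(\epsilon x)\Psi(t,x)$. Applying Theorem~\ref{HOthm} to the data $\epsilon^{\frac1{2\sigma}}v^0(0)$, we obtain a global solution of
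$$v_t-iv_{xx}=\epsilon F(v),\qquad v(0)=v^0(0).$$
In this section, $\|\cdot\|_r$ and $(\cdot,\cdot)$ denote the $L^r$ norm and the complex inner product for the measure $\epsilon\,dx$. Conservation of mass gives $\|v(t)\|_2=\|v(0)\|_2\lesssim1$. The energy inequality and \eqref{coercive} give
$$\|v_x(t)\|_2^2\le\|v_x(0)\|_2^2+C\epsilon^{1-\sigma}\big(1+\|v_x(t)\|_2^{1+\sigma}\big).$$
Hence, for all $t$,
\begin{equation}\label{kinetic}
\|v_x(t)\|_2^2\le\|v_x(0)\|_2^2+C\epsilon^{1-\sigma}\lesssim1 .
\end{equation}

By a \emph{wave} we mean a sum $\phi=\sum_{|k|\le3}\psi_k(\epsilon x)e_k$, where the $\psi_k$ are independent of $t$ and bounded in the Schwartz space uniformly in $\epsilon$. Waves satisfy $\|\phi\|_r\lesssim1$ for all $r\ge1$, and their $x$ derivatives are waves. Also,
\begin{equation}\label{wave}
(\partial_t-i\partial_x^2)\big(\psi(\epsilon x)e_k\big)=\epsilon\,(2k\psi'-i\epsilon\psi'')(\epsilon x)\,e_k .
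\end{equation}
So the inner product of two waves has time derivative $O(\epsilon)$. By H\"older's inequality, $|(F(v),\phi)|\le\|v\|_2^{2\sigma}\|v_x\|_2\|\phi\|_{\frac2{1-2\sigma}}\lesssim1$. Therefore, for any wave $\phi$,
\begin{equation}\label{test}
\frac d{dt}(v,\phi)=\epsilon(F(v),\phi)+(v,\phi_t-i\phi_{xx})=O(\epsilon).
\end{equation}

Let $0<\tau<1$, and assume $\epsilon^{1-\sigma}\le\tau$ and $0\le t\le\tau/\epsilon$. Expand $\|v-v^0\|_2^2$ and $\|v_x-v^0_x\|_2^2$, both of which vanish at $t=0$. Conservation of mass, \eqref{kinetic}, and \eqref{test} with $\phi=v^0$ and $\phi=v^0_{xx}$ give
\begin{equation}\label{close}
\|v-v^0\|_2^2+\|v_x-v^0_x\|_2^2\lesssim\tau .
\end{equation}
Now take $\phi=\chi(\epsilon x)e_{-3}$. Both $\phi$ and $\phi_t-i\phi_{xx}$ have spectrum disjoint from that of $v^0$. Thus $(v,\phi)=0$ at $t=0$, and $(v,\phi_t-i\phi_{xx})=O(\epsilon\tau^{1/2})$ by \eqref{wave} and \eqref{close}. Moreover,
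$$|(F(v)-F(v^0),\phi)|\le\|v-v^0\|_2^{2\sigma}\|v_x\|_2\|\phi\|_{\frac2{1-2\sigma}}+\|v^0\|_\infty^{2\sigma}\|v_x-v^0_x\|_2\|\phi\|_2\lesssim\tau^\sigma .$$
Integrating the identity in \eqref{test}, we find
$$(v,\phi)\big|_{t=\tau/\epsilon}=\epsilon\int_0^{\tau/\epsilon}(F(v^0),\phi)\,dt+O(\tau^{1+\sigma}).$$
We have $F(v^0)=(|\chi|^{2\sigma}\chi)(\epsilon x)F(\Psi)+O(\epsilon)$ pointwise. Up to an error $O(\epsilon)$, the first term on the right is therefore
$$\int_0^\tau\!\!\int|\chi(y)|^{2\sigma+2}\,\big(F(\Psi)\overline{e_{-3}}\big)\Big(\frac r\epsilon,\frac y\epsilon\Big)\,dy\,dr .$$
By periodicity, this converges to $\tau c_*\int|\chi|^{2\sigma+2}dy$ as $\epsilon\to0$. Fix $\tau$ so small that this limit dominates the error $O(\tau^{1+\sigma})$. Then there is $c_1>0$ such that, for all small $\epsilon$,
\begin{equation}\label{growth}
|(v,\phi)|\ge c_1\quad\text{at }t=\tau/\epsilon .
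\end{equation}

\subsection{Proof of Theorem~\ref{threshold}\,b)}
Given a large dyadic $N$, set
$$\lambda=\frac N5,\qquad\epsilon=\lambda^{-\frac{1+\sigma}{1-\sigma}},\qquad u(t,x)=(\epsilon\lambda)^{\frac1{2\sigma}}v(\lambda^2t,\lambda x).$$
Then $u$ solves \eqref{gDNLS}. The choice of $\epsilon$ gives $\|u(t)\|_{L^2}=\lambda^{-1}\|v(\lambda^2t)\|_2$ and $\|u_x(t)\|_{L^2}=\|v_x(\lambda^2t)\|_2$. So $u$ is bounded in $H^1$, uniformly in $t$ and $N$.

The spectrum of $u(0)$ lies in $\{|\xi|\le(2+\epsilon)\lambda\}$, and $(2+\epsilon)\lambda<\frac N2$. Hence $P_Mu(0)=0$ for all $M\ge N$. The spectrum of the rescaled $\phi$ lies within $\epsilon\lambda$ of $-\frac35N$, where the symbol of $P_N$ equals $1$. By \eqref{growth} and the Cauchy-Schwarz inequality, $\|P_Nu(t_N)\|_{L^2}\gtrsim N^{-1}$ at the time
$$t_N=\frac\tau{\epsilon\lambda^2}=\tau\,(N/5)^{-\frac{1-3\sigma}{1-\sigma}} .$$
This completes the proof.\qed

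\end{document}
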